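\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[subsection]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\Si}{\mathrm{Si}}
\newcommand{\Kl}{\mathrm{Kl}}
\newcommand{\Dcris}{\D_{\mathrm{cris}}}
\newcommand{\Dst}{\D_{\mathrm{st}}}
\newcommand{\DdR}{\D_{\mathrm{dR}}}
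\newcommand{\Drig}{\D^{\dagger}_{\mathrm{rig}}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{Step #1.}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Iw}{Iw}
\DeclareMathOperator{\Sym}{Sym}

\title{Smooth and singular classical points on small parabolic eigenvarieties for Siegel cuspforms of genus $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\footnotesize
\paragraph{Abstract.} Manji, Th\o gersen and Wu proved that the one-dimensional Siegel and Klingen eigenvarieties of $\GSp_4$ are smooth at non-critical classical points, assuming conditions at the bad primes, a local-global hypothesis at $p$ and a case of the Bloch--Kato conjecture. We remove these assumptions and treat the critical points. At a classical point with irreducible Galois representation and simple Frobenius eigenvalue, the Siegel curve is always smooth, and the Klingen curve is smooth unless the refinement is a step of the Hodge filtration. For every odd $p$ we construct singular points, which show that neither this exception nor the simplicity of the eigenvalue can be dropped. At Saito--Kurokawa lifts of infinite-slope forms, we bound the tangent dimension by the Selmer rank, in place of a quadratic function of it.
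}

\tableofcontents

\section{Introduction}

\subsection{Background}
Kisin \cite{Kis03} related the tangent spaces of the Coleman--Mazur eigencurve to adjoint Selmer groups. The eigencurve can be smooth even at critical points, where the weight map ramifies, and Bella\"iche \cite{Bel12} used this to construct critical $p$-adic $L$-functions.

In higher rank, Bella\"iche--Chenevier \cite[Chapter 7]{BC09} studied non-critical points of unitary eigenvarieties, and Bergdall \cite{Ber20} proved smoothness at certain critical points. Under the Taylor--Wiles hypotheses, Breuil--Hellmann--Schraen \cite{BHS19} found singular points by means of a local model. Local models have since been constructed for parabolic subgroups of $\GL_n$ \cite{BD24} and for Borel subgroups of reductive groups \cite{CMQ26}.

For the Siegel and Klingen parabolic subgroups $P_{\Si}$ and $P_{\Kl}$ of $\GSp_4$, Manji--Th\o gersen--Wu \cite{MTW26} constructed one-dimensional \emph{small parabolic eigenvarieties}. Their Theorem 1.2.1 gives smoothness at a classical point $x$ of weight $k_1\geq k_2>3$. It assumes an explicit local-global compatibility at $p$ (their Hypothesis 1) and the following conditions:
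\begin{enumerate}
\item[(a)] the Galois representation $\rho_x$ is absolutely irreducible;
\item[(b)] the refinement is regular;
\item[(c)] the refinement is non-critical;
\item[(d)] for every bad prime $q\neq p$, we have $p\nmid q^{12}-1$ and $\rho_x|_{I_q}$ is irreducible;
\item[(e)] the geometric adjoint Selmer group of $\rho_x$ vanishes.
\end{enumerate}
They observe that, under further assumptions, (e) follows from a theorem of Thorne \cite{Tho22}. The aim of this paper is to find out which of these conditions are needed.

\subsection{The local geometry at classical points}\label{ss:intro}
Fix an odd prime $p$, an arbitrary tame level, and $P\in\{P_{\Si},P_{\Kl}\}$. Let $\cE_P$ be the reduced curve $\cE^{\mathrm{cusp}}_{P,k_\heartsuit}$ of \cite[Sect.~4.5]{MTW26}. A point $x$ is \emph{classical} if its weight and Hecke eigenvalues are those of a cuspidal Siegel eigenform of weight $k_1\geq k_2\geq 3$. Write $t(x)$ for the dimension of the tangent space at $x$, and put
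\[
(V_x,\alpha_x)=\begin{cases}(\rho_x,\ U_{\Si}(x)), & P=P_{\Si},\\ (\wedge^2_0\rho_x,\ p^{k_2-2}U_{\Kl}(x)), & P=P_{\Kl}.\end{cases}
\]
Here $\wedge^2_0$ is the five-dimensional summand of $\wedge^2$. Thus $V_x$ is symplectic in the first case and orthogonal in the second.

We call $x$ \emph{regular} if $\alpha_x$ is a simple root of the characteristic polynomial of $\varphi$ on $\Dcris(V_x)$. This is implied by (b). For regular $x$, let $\bar u$ be an $\alpha_x$-eigenvector, and let $\bar e$ span the last non-zero step of the Hodge filtration of $\DdR(V_x)$. We say that $x$ is
\begin{itemize}
\item \emph{non-critical} if $\langle\bar u,\bar e\rangle\neq0$, which is condition (c);
\item \emph{split} if $P=P_{\Kl}$ and $\bar u$ is proportional to $\bar e$.
\end{itemize}
Split points are very special. Their slope is $2k_1-2$, and $\rho_x|_{\Gal_{\Q_p}}$ is a direct sum of two Lagrangian subrepresentations (Remark \ref{r:split}).

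\begin{Theorem}\label{t:A}
Let $x$ be a regular classical point of $\cE_P$ such that $\rho_x$ is absolutely irreducible.
\begin{enumerate}
\item[(i)] If $P=P_{\Si}$, then $\cE_P$ is smooth at $x$.
\item[(ii)] If $P=P_{\Kl}$ and $x$ is not split, then $\cE_P$ is smooth at $x$. If $x$ is split, then $t(x)\leq3$.
\item[(iii)] The weight map is \'etale at $x$ if and only if $x$ is non-critical.
\end{enumerate}
\end{Theorem}

Nothing is assumed about the bad primes, the residual representation or Selmer groups, and Hypothesis 1 of \cite{MTW26} is not used. For $p\geq5$, the irreducibility holds for every form of general type (Remark \ref{r:irred}). It may also be replaced by (e) in the smoothness assertions (Corollary \ref{c:red}).

One might hope that both curves are smooth at every classical point with irreducible $\rho_x$. This is false, and the bound in (ii) is attained.

\begin{Theorem}\label{t:B}
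\begin{enumerate}
\item[(i)] Let $x$ be a classical point of $\cE_{\Si}$ whose automorphic representation is unramified at $p$. Suppose that $\rho_x$ is absolutely irreducible and that $\varphi$ is semisimple on $\Dcris(\rho_x)$. Then $\cE_{\Si}$ is smooth at $x$ if and only if $x$ is regular.
\item[(ii)] Let $p$ be any odd prime and let $k_1\geq k_2\geq4$ be even. For suitable paramodular tame levels, there are classical points $x$ of weight $(k_1,k_2)$, with $\rho_x$ absolutely irreducible and crystalline at $p$, of each of the following kinds:
\begin{itemize}
\item a regular split point of $\cE_{\Kl}$ with $t(x)=3$;
\item an irregular singular point of $\cE_{\Kl}$;
\item an irregular singular point of $\cE_{\Si}$.
\end{itemize}
\end{enumerate}
\end{Theorem}

The proofs use Fontaine's operator $\nu$, which measures how far a deformation is from being de Rham. The idea of studying eigenvarieties through $\nu$ is due to \cite{BHS19}. Along $\cE_P$, after a twist, only the two extreme Hodge--Tate weights of $V_x$ move, and we deduce that $\nu$ has rank two. It is therefore a multiple of the product of the refinement vector $u$ and the Hodge vector $e$. This product is symmetric in the Siegel case and so never vanishes. It is alternating in the Klingen case and vanishes exactly at the split points.

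\subsection{Saito--Kurokawa points and Bloch--Kato Selmer groups}\label{ss:introSK}
Let $f$ be a newform of level $\Gamma_0(N)$, weight $2k-2\geq4$ and sign $-1$, and put $d=\dim H^1_f(\Q,\rho_f(k-1))$. Take as tame level the paramodular group whose level is the prime-to-$p$ part of $N$. As in \cite[Sect.~6.2 and 7.2]{MTW26}, we use here the variants of $\cE_P$ with Iwahori level $\Iw_{B,r}$ at $p$ and with both $U_{\Si}$ and $U_{\Kl}$ in the Hecke algebra. Let $x$ be a classical point of weight $(k,k)$ with
\[
\rho_x=\chi^{2-k}\oplus\rho_f\oplus\chi^{1-k},\qquad U_{\Si}(x)=p^{k-1},
\]
where $\chi$ is the cyclotomic character. The points studied in \cite{MTW26} are of the following two kinds.
\begin{enumerate}
\item[(Si)] \emph{The infinite-slope case.} Here $P=P_{\Si}$ and $U_{\Kl}(x)=0$.
\item[(Kl)] \emph{The finite-slope case.} Here $P=P_{\Kl}$, $p\nmid N$, $r=1$ and $U_{\Kl}(x)=pa$, where $a$ is a simple root of the Hecke polynomial of $f$ at $p$.
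\end{enumerate}

\begin{Theorem}\label{t:C}
In case {\rm(Si)}, we have $t(x)\leq d$. In case {\rm(Kl)}, we have $t(x)\leq d(d+1)/2$ if $x$ is not split, and $t(x)\leq(d+1)(d+2)/2$ if it is. In particular, if $x$ is not split and $d=1$, then the curve is smooth at $x$.
\end{Theorem}

In case (Si), the bound of \cite[Theorem 1.3.2]{MTW26} is $(d+1)(3d+2)/2+1$. It requires that $N$ be a power of $p$, that $\overline{\rho}_f$ be absolutely irreducible, and that $f$ not be a limit of finite-slope forms. In case (Kl), the bound of \cite[Theorem 1.3.1]{MTW26} is $d(d+1)$, under a Steinberg condition at every prime dividing $N$. At a split point with $d\leq1$, our estimate is weaker than the one stated there.

The link between such points and Selmer groups goes back to \cite{SU06,BC09,BB22}. Since $t(x)\geq1$, the first two bounds force $d\geq1$. When $\overline{\rho}_f$ is irreducible, this already follows from Nekov\'a\v r's parity theorem \cite{Nek13}.

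\begin{Remark}
We do not decide whether \emph{every} split point with irreducible $\rho_x$ is singular. We also do not describe the irregular points beyond Theorem \ref{t:B}, and we prove no lower bound in Theorem \ref{t:C}.
\end{Remark}

\subsection{Organisation of the paper}
Sect.~\ref{s:local} is local and computes $\nu$ in self-dual families. Sect.~\ref{s:global} collects the global input. Theorems \ref{t:A} and \ref{t:B} are proved in Sect.~\ref{s:irred}, and Theorem \ref{t:C} in Sect.~\ref{s:SK}.

\subsection*{Conventions}
\begin{itemize}
\item Rigid spaces are taken over a finite extension $L$ of $\Q_p$, enlarged when necessary. Irreducible means absolutely irreducible.
\item The character $\chi$ has Hodge--Tate weight $-1$. We write $\langle z\rangle$ for the projection of $z\in\Z_p^\times$ to $1+p\Z_p$, $\mathbf t$ for Fontaine's period, and $\cR(\delta)$ for the rank-one $(\varphi,\Gamma)$-module of a character $\delta$ of $\Q_p^\times$.
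\item $S$ is a finite set of primes containing $p$ and the bad primes. For a representation $M$ of $\Gal_{\Q,S}$, the group $H^1_g(\Q,M)\subset H^1(\Gal_{\Q,S},M)$ consists of the classes that are de Rham at $p$, with no other condition.
\item $\ad^0$ is the adjoint representation on $\mathfrak{sp}_4$ or $\mathfrak{sl}_2$.
\item Like \cite{MTW26}, we use Arthur's classification for $\GSp_4$ \cite{Art04,GT19}.
\end{itemize}

\section{Fontaine's operator in self-dual families}\label{s:local}
In this section we compute $\nu$ for a family of representations of $\Gal_{\Q_p}$ in which only two weights move.

\subsection{Almost de Rham deformations}
Let $A$ be a local artinian $L$-algebra with residue field $L$, and let $M$ be a $(\varphi,\Gamma)$-module over $A$ whose reduction is de Rham. Fontaine's theory attaches to $M$ a free $A$-module $\D_{\mathrm{pdR}}(M)$ of the same rank. It carries a filtration by direct summands and a nilpotent endomorphism $\nu$ preserving the filtration. We use the following properties; see \cite{Fon04} and \cite[Sect.~3]{BHS19}.
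\begin{itemize}
\item The construction is functorial, and commutes with tensor products, duals and base change in $A$.
\item We have $\ker\nu=\DdR(M)$. So $M$ is de Rham if and only if $\nu=0$.
\item If the graded piece of degree $h$ has rank one and $\nu$ acts on it by $a\in A$, then $h+a$ is the Sen weight of $M$ lifting $h$. This fixes the sign of $\nu$.
\end{itemize}
For a de Rham representation $V$ and $A=L[\epsilon]$, we obtain a linear map
\[
\nu:H^1(\Q_p,\End V)\rightarrow\End\DdR(V)
\]
whose kernel is $H^1_g(\Q_p,\End V)$.

\subsection{Small families}

\begin{Definition}\label{d:small}
Let $X$ be a reduced affinoid and $x\in X(L)$. Let $w\in\cO(X)$ vanish at $x$ and be a non-zero-divisor in $\cO_{X,x}$, and let $U\in\cO(X)^\times$. Let $V$ be a continuous representation of $\Gal_{\Q_p}$ on $\cO(X)^n$, where $n\geq2$. Suppose that $V$ has a perfect pairing with $\langle a,b\rangle=\varepsilon\langle b,a\rangle$, $\varepsilon=\pm1$, which is equivariant up to a character with values in $L^\times$. We call $(V,w,U)$ a \textbf{small family} at $x$ if the following hold.
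\begin{enumerate}
\item[(F1)] The fibre $V_x$ is de Rham with Hodge--Tate weights $h_1<\dots<h_n$. The Sen weights of $V$ are $h_1-w,h_2,\dots,h_{n-1},h_n+w$.
\item[(F2)] Define $\delta$ by $\delta(p)=U$ and $\delta(z)=z^{-h_1}\langle z\rangle^w$ for $z\in\Z_p^\times$. There is a set $\Sigma$ of points $y$ at which $V_y$ is de Rham and $\Hom(\cR(\delta_y),\Drig(V_y))\neq0$, such that no non-zero element of $\cO_{X,x}$ vanishes on $\Sigma$ near $x$.
\end{enumerate}
\end{Definition}

Fix a small family. Put $\alpha=p^{h_1}U(x)$ and $\cO=\widehat{\cO}_{X,x}$. This ring is reduced, and we write $\fm$ for its maximal ideal. Put $D=\varprojlim_j\D_{\mathrm{pdR}}(V\otimes\cO/\fm^j)$. Since $h_1$ is the smallest weight,
\[
\Hom(\cR(\delta_x),\Drig(V_x))=\Fil^{h_1}\Dcris(V_x)^{\varphi=\alpha}=\Dcris(V_x)^{\varphi=\alpha}.
\]
By a \emph{period} we mean a compatible system of morphisms $\cR(\delta)\rightarrow\Drig(V)$ over the rings $\cO/\fm^j$ which is non-zero for $j=1$.

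\begin{Lemma}\label{l:semi}
\begin{enumerate}
\item[(i)] The space $\Dcris(V_x)^{\varphi=\alpha}$ is non-zero. If it is a line, or if $\cO$ is a discrete valuation ring, then a period exists.
\item[(ii)] The operator $\nu\in\End D$ has rank at most $2$ at each minimal prime of $\cO$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $C$ be a perfect complex over $\cO(X)$ whose derived fibre at $x$ has no cohomology in negative degrees, and let $a$ be the dimension of $H^0$ of that fibre. Near $x$, we can represent $C$ by a complex of finite free modules beginning in degree $0$ with a map $\partial:\cO_X^a\rightarrow\cO_X^{a'}$. Suppose that $H^0$ of the fibre has dimension at least $r$ at all points of $\Sigma$. Then $r\leq a$, and by (F2) the minors of $\partial$ of size $a-r+1$ vanish in $\cO$.

The cohomology of a $(\varphi,\Gamma)$-module over $\cO(X)$ is computed by a perfect complex which commutes with base change \cite[Sect.~4.4]{KPX14}. For (i), take this complex for $\Drig(V)(\delta^{-1})$, with $r=1$. We get $a\geq1$, and $\partial=0$ if $a=1$. If $\cO$ is a discrete valuation ring, then $\ker\partial\subset\cO^a$ is non-zero and saturated. In both cases $\ker\partial$ contains a vector that is non-zero modulo $\fm$, and this is a period.

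For (ii), choose an integer $b>\max|h_i|$. Let $C$ be the cone of the map of cohomology complexes induced by $\mathbf t^b\Drig(V)\subset\mathbf t^{-b}\Drig(V)$. After base change to an artinian algebra $A$, its $H^0$ is
\[
(V_A\otimes\mathbf t^{-b}B_{\mathrm{dR}}^+/\mathbf t^bB_{\mathrm{dR}}^+)^{\Gal_{\Q_p}};
\]
see \cite[Sect.~3]{Liu08}. At $y\in\Sigma$ this has dimension at least $n-2$, because $V_y$ is de Rham and has the weights $h_2,\dots,h_{n-1}$. For $A=\cO/\fm^j$ it is $\DdR(V_A)=\ker(\nu\bmod\fm^j)$. So $a=n$, the generic rank of $\partial$ is at most $2$, and passing to the limit gives $\ker\partial\cong\ker\nu$ over $\cO$.
\end{proof}

For a tangent vector $v$ of $X$ at $x$, let $V_v$ be the corresponding deformation of $V_x$ to $L[\epsilon]$, and let $\nu(v)\in\End\DdR(V_x)$ be its operator.

\begin{Lemma}\label{l:U}
Suppose that a period exists and that $\varphi$ is scalar on the generalised $\alpha$-eigenspace of $\Dcris(V_x)$. If $V_v$ is the trivial deformation, then $v(w)=v(U)=0$.
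\end{Lemma}
\begin{proof}
The period gives a vector $u_0+\epsilon u_1\in\D_{\mathrm{pdR}}(V_v)$, with $u_0\neq0$, on which $\nu$ acts by $-\epsilon v(w)$. Hence $v(w)=0$. Then $\cR(\delta_v)$ is crystalline, and $u_0+\epsilon u_1\in\Dcris(V_x)[\epsilon]$ has $\varphi$-eigenvalue $\alpha+\epsilon p^{h_1}v(U)$. Thus $(\varphi-\alpha)u_1=p^{h_1}v(U)u_0$, which forces $v(U)=0$.
\end{proof}

\subsection{The shape of the operator}
For $a,b\in D$, let $a\cdot b$ be the endomorphism $z\mapsto\langle a,z\rangle b-\varepsilon\langle b,z\rangle a$. This identifies the skew-adjoint endomorphisms of $D$ with $\Sym^2D$ if $\varepsilon=-1$, and with $\wedge^2D$ if $\varepsilon=1$.

Assume that $\Dcris(V_x)^{\varphi=\alpha}$ is a line. Let $u\in D$ be the image of a basis of $\D_{\mathrm{pdR}}(\cR(\delta))$ under a period, and let $e$ be a basis of $\Fil^{h_n}D$. Bars denote reduction modulo $\fm$, so that $\bar u$ spans $\Dcris(V_x)^{\varphi=\alpha}$.

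\begin{Proposition}\label{p:key}
\begin{enumerate}
\item[(i)] Suppose that $\varepsilon=-1$, or that $\bar u$ and $\bar e$ are linearly independent. Then there is $c\in\fm$ such that
\[
\nu=c\,(u\cdot e)\qquad\text{and}\qquad w=c\,\langle u,e\rangle.
\]
In particular, every $\nu(v)$ lies in the line $\ft_x=L(\bar u\cdot\bar e)$.
\item[(ii)] In the remaining case, $w\in\fm^2$, and every $\nu(v)$ lies in the space $\ft_x=\bar e^{\perp}\cdot\bar e$, which has dimension $n-2$.
\end{enumerate}
\end{Proposition}
\begin{proof}
The operator $\nu$ is skew-adjoint, and it vanishes modulo $\fm$ because $V_x$ is de Rham. Comparing Sen weights gives
\[
\nu u=-wu,\qquad \nu e=we.
\]
Let $K$ be a factor of the total ring of fractions of $\cO$; then $w\neq0$ in $K$. Over $K$, the vectors $u$ and $e$ are independent and isotropic, and they span the image of $\nu$ by Lemma \ref{l:semi}(ii). The kernel of $\nu$ is the orthogonal of this plane. It meets the plane trivially, so $\langle u,e\rangle\neq0$ in $K$.

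Now $u\cdot e$ multiplies $u$ by $-\langle u,e\rangle$, multiplies $e$ by $\langle u,e\rangle$, and kills their orthogonal. Therefore $\nu=c(u\cdot e)$ over the total ring of fractions, with $c=w/\langle u,e\rangle$.

In case (i) we have $\bar u\cdot\bar e\neq0$. Some matrix entry of $u\cdot e$ is then a unit, and so $c\in\fm$.

In case (ii), the map $D/\cO e\rightarrow\End D$, $z\mapsto z\cdot e$, is a split injection. Hence $\nu=z\cdot e$ for some $z\in\fm D$, and evaluating on $e$ gives $w=\langle z,e\rangle$. Rescale $u$ so that $\bar u=\bar e$. Then $w(u+e)=\nu(e-u)\in\fm^2D$, so $w\in\fm^2$. It follows that $v(z)\in\bar e^\perp$ for every tangent vector $v$.
\end{proof}

\section{Galois representations over small parabolic eigenvarieties}\label{s:global}
In this section we recall the Galois representations of Siegel cuspforms, prove the Selmer vanishing that we need, and check that $\cE_P$ gives rise to small families.

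\subsection{Galois representations attached to Siegel cuspforms}
The next statement combines Arthur's classification \cite{Art04,GT19} with local-global compatibility for $\GL_2$ and $\GL_4$ (see \cite[Theorem 2.1.1]{BLGGT14} and \cite{Car14}). In weight $k_2\geq3$ only the general, Yoshida and Saito--Kurokawa types occur. The non-tempered packets are tabulated in \cite{Sch20}.

\begin{Theorem}\label{t:gal}
Let $\pi$ be the automorphic representation of a cuspidal Siegel eigenform of weight $k_1\geq k_2\geq3$, and let $\rho_\pi$ be its semisimple $\GSp_4$-valued Galois representation.
\begin{enumerate}
\item[(i)] At $p$, $\rho_\pi$ is de Rham with weights $0,k_2-2,k_1-1,k_1+k_2-3$. At every prime $q$, including $p$, its Weil--Deligne representation has the same semisimplification as the suitably normalised parameter of $\pi_q$. Its conductor is at most that of this parameter.
\item[(ii)] If $\rho_\pi$ is irreducible, then $\pi$ is of general type. If $\pi$ is of general type, then it transfers to a cuspidal representation of $\GL_4$, each $\pi_q$ is essentially tempered, and the Weil--Deligne representations of $\rho_\pi$ are pure.
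\item[(iii)] Let $\Pi$ be a self-dual cuspidal representation of $\GL_4$ whose archimedean parameter is a sum of two distinct irreducible symplectic representations. Then $\Pi$ is of symplectic type. It is the transfer of some $\pi$ as above which has trivial central character and is generic at all finite places.
\end{enumerate}
\end{Theorem}

We also use the theory of paramodular newforms (\cite[Sect.~7.5]{RS07}, \cite[Chapter 2]{JRS23}). Let $\pi_q$ be irreducible with trivial central character. If it has a non-zero paramodular vector of level $q^n$, then its parameter has conductor exponent at most $n$. The converse holds if $\pi_q$ is generic.

\begin{Remark}\label{r:irred}
If $p\geq5$ and $\pi$ is of general type, then $\rho_\pi$ is irreducible, by the following standard argument. By purity, the Hodge--Tate weights of any constituent have average $(k_1+k_2-3)/2$. A reducible $\rho_\pi$ would therefore be an orthogonal sum of two irreducible symplectic planes. These are odd and de Rham with distinct weights, hence modular by \cite{Pan22}. This contradicts the cuspidality of the transfer.
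\end{Remark}

\subsection{Adjoint Bloch--Kato Selmer groups}
The use of purity to remove local conditions follows \cite{All16}.

\begin{Lemma}\label{l:pure}
Let $M$ be a geometric representation whose Weil--Deligne representations are pure of weight at least $-1$ at all primes. Then $H^1_g(\Q,M)=H^1_f(\Q,M)$.
\end{Lemma}
\begin{proof}
For $q\neq p$, the codimension of $H^1_f(\Q_q,M)$ in $H^1(\Q_q,M)$ is $\dim H^0(\Q_q,M^\vee(1))$. At $p$, the codimension of $H^1_f$ in $H^1_g$ is $\dim\Dcris(M^\vee(1))^{\varphi=1}$. Both vanish, since the Frobenius eigenvalues on the kernel of monodromy of $M^\vee(1)$ have weight at most $-1$.
\end{proof}

Let $\rho$ be attached to a regular algebraic, essentially self-dual, cuspidal representation of $\GL_n$ over $\Q$, and let $\mathfrak g$ be the Lie algebra of its similitude group. Thorne's theorem \cite[Theorem 6.3]{Tho22} states that $H^1_f(\Q,\mathfrak g)=0$ if $\rho$ is irreducible over $\Q(\zeta_{p^\infty})$.

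\begin{Proposition}\label{p:sel}
If $\rho_\pi$ is irreducible and $\pi_p$ has a non-zero Iwahori-fixed vector, then $H^1_g(\Q,\ad^0\rho_\pi)=0$.
\end{Proposition}
\begin{proof}
Suppose that $\rho_\pi$ becomes reducible over $\Q(\zeta_{p^\infty})$. By Clifford theory, $\rho_\pi\cong\rho_\pi\otimes\theta$ for a non-trivial character $\theta$ of $\Gal(\Q(\zeta_{p^\infty})/\Q)$. Then $\theta^4=1$ and $\theta$ is ramified at $p$. But $\theta$ embeds in $\rho_\pi\otimes\rho_\pi^\vee$, which is semistable at $p$ by Theorem \ref{t:gal}(i). This is a contradiction. So Thorne's theorem applies, and we conclude by Lemma \ref{l:pure}.
\end{proof}

\subsection{The family near a classical point}\label{ss:family}
Let $x\in\cE_P$ be classical of weight $(k_1,k_2)$. Let $w$ be the local coordinate for which the weight is $(k_1+w,k_2+w)$ if $P=P_{\Si}$, and $(k_1+w,k_2)$ if $P=P_{\Kl}$. We use the following properties of the construction \cite[Sect.~4.4, 4.5 and Proposition 5.2.1]{MTW26}.
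\begin{enumerate}
\item[(E1)] Near $x$, the curve $\cE_P$ is reduced, and finite and flat over a disc in weight space. The maximal ideal at $x$ is generated by $w$, by $U_P-U_P(x)$, and by the elements $T-T(x)$ for spherical Hecke operators $T$.
\item[(E2)] Let $\Sigma$ be the set of points near $x$ at which $w$ is a sufficiently large integer divisible by $p-1$. These points are classical.
\item[(E3)] The traces and similitudes of the representations $\rho_y$ are interpolated by a continuous pseudocharacter and a continuous character.
\end{enumerate}
The variants in Sect.~\ref{ss:introSK} have the same properties, with the second operator at $p$ added to the generators in (E1).

The next lemma replaces Hypothesis 1 of \cite{MTW26}.

\begin{Lemma}\label{l:large}
For $y\in\Sigma$, the number $\alpha_y$ is a simple Frobenius eigenvalue on $\Dst(V_y)$, and its eigenvector lies in $\Dcris(V_y)$.
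\end{Lemma}
\begin{proof}
Let $\pi$ belong to $y$. The $U_P$-finite-slope part of the invariants of $\pi_p$ embeds in the Jacquet module for $P$. So $\pi_p$ is a constituent of the parabolic induction of a representation whose central character is unramified and records $U_P(y)$. Semisimplified parameters are compatible with parabolic induction \cite{GT11}. By Theorem \ref{t:gal}(i), $\alpha_y$ is therefore a Frobenius eigenvalue on $\Dst(V_y)$.

The slope of $\alpha_y$ is constant near $x$, while the sum of the two smallest weights of $V_y$ tends to infinity with $w(y)$. The Newton polygon lies above the Hodge polygon, so all the other eigenvalues have larger slope. Hence $\alpha_y$ is simple and $\alpha_y/p$ is not an eigenvalue. Thus monodromy kills the eigenvector.
\end{proof}

Twist the pseudocharacter by $\langle\chi\rangle^w$ if $P=P_{\Si}$, and by $\langle\chi\rangle^{w/2}$ if $P=P_{\Kl}$. Call the result $\tau$. Near $x$, its similitude is the constant character $\eta=\mathrm{sim}\,\rho_x$.

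\begin{Proposition}\label{p:family}
Let $(X,\tilde x)\rightarrow(\cE_P,x)$ be a morphism from a reduced affinoid such that $w$ is a non-zero-divisor at $\tilde x$. Let $\rho:\Gal_{\Q,S}\rightarrow\GSp_4(\cO(X))$ be continuous, with trace $\tau$ and similitude $\eta$. Suppose that $\rho$ is semisimple at $\tilde x$ and at the points above $\Sigma$. Put $V=\rho$ if $P=P_{\Si}$, and $V=\wedge^2_0\rho$ if $P=P_{\Kl}$. Then, after shrinking $X$, the triple $(V,w,U_P)$ is a small family at $\tilde x$ with $\alpha=\alpha_x$.
\end{Proposition}
\begin{proof}
Let $X'$ be an irreducible component through $\tilde x$ of an affinoid neighbourhood of $\tilde x$. The function $w$ is flat on $X'$, hence open. So $X'$ contains infinitely many non-empty divisors $\{w=m\}$ lying above $\Sigma$. A non-zero function on $X'$ vanishes on only finitely many of them. This is the density required in (F2).

At a point above $y\in\Sigma$, the fibre of $V$ is the twist by $\langle\chi\rangle^{w(y)}$ of the representation $V_y$ of Sect.~\ref{ss:intro}. The rest of (F2) thus follows from Lemma \ref{l:large}. By Theorem \ref{t:gal}(i) and density, the Sen weights of $V$ are
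\[
\begin{array}{ll}
-w,\quad k_2-2,\quad k_1-1,\quad k_1+k_2-3+w, & \text{if }P=P_{\Si},\\
k_2-2-w,\quad k_1-1,\quad k_1+k_2-3,\quad k_1+2k_2-5,\quad 2k_1+k_2-4+w, & \text{if }P=P_{\Kl}.
\end{array}
\]
This is (F1).
\end{proof}

\section{Classical points with irreducible Galois representation}\label{s:irred}
In this section we prove Theorems \ref{t:A} and \ref{t:B}.

Let $x\in\cE_P$ be classical with $\rho_x$ irreducible. By the theorem of Nyssen and Rouquier and by \cite[Lemma 4.3.7]{BC09}, $\tau$ is the trace of a representation $\rho$ over a neighbourhood of $x$. Its germ is unique up to conjugation, so $\rho\cong\rho^\vee\otimes\eta$. By Schur's lemma the resulting pairing is symmetric or alternating, and it is alternating at $x$. Hence Proposition \ref{p:family} applies to this neighbourhood.

\subsection{Smoothness}

\begin{proof}[Proof of Theorem \ref{t:A}]
Consider the maps
\[
T_x\cE_P\longrightarrow H^1(\Gal_{\Q,S},\ad^0\rho_x)\overset{\nu}{\longrightarrow}\End\DdR(V_x).
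\]
A vector $v$ in the kernel of the first map has $v(w)=v(U_P)=0$, by Lemmas \ref{l:semi}(i) and \ref{l:U}. It then kills the spherical Hecke operators, since these are determined by $\rho$ and $w$. So $v=0$ by (E1).

As $\ad^0\rho_x$ is a direct summand of $\End V_x$, the kernel of the second map is $H^1_g(\Q,\ad^0\rho_x)$. The form attached to $x$ has parahoric level at $p$ \cite[Proposition 4.2.4]{MTW26}, so this group vanishes by Proposition \ref{p:sel}.

Proposition \ref{p:key} now gives an embedding $T_x\cE_P\hookrightarrow\ft_x$. If $x$ is not split, it shows that $\fm=(c)$. Since $\cE_P$ is a curve, it is smooth at $x$. Moreover $w=c\langle u,e\rangle$ is a uniformiser exactly when $\langle\bar u,\bar e\rangle\neq0$.

If $x$ is split, then $t(x)\leq\dim\ft_x=3$. In this case $x$ is critical because $\bar e$ is isotropic, and the weight map is not \'etale because $w\in\fm^2$.
\end{proof}

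\begin{Remark}\label{r:split}
At a split point, the Lagrangian plane $\Fil^{k_1-1}\Dst(\rho_x)$ is stable under Frobenius and monodromy. It carries the two largest weights, so weak admissibility forces its Newton and Hodge numbers to agree. This gives $v_p(U_{\Kl}(x))=2k_1-2$. Its slopes are at least $k_1-1$, and those of the quotient are at most $k_2-2$. The part of slope at most $k_2-2$ is thus an admissible complement, and $\rho_x|_{\Gal_{\Q_p}}$ splits.
\end{Remark}

\subsection{Irregular points of the Siegel curve}

\begin{Lemma}\label{l:bc}
Let $P=P_{\Si}$. Let $M$ be the module of cuspidal families of slope at most $h$ over a small disc around a weight $k=(k_1,k_2)$ with $k_1\geq k_2\geq3$. Then the Hecke algebra of $M$ is reduced, and $M/wM$ contains all classical cuspforms of weight $k$ and slope at most $h$.
\end{Lemma}
\begin{proof}
For infinitely many integers $m$, the space $M/(w-m)M$ consists of classical forms. The spherical operators are semisimple on it. So is $U_{\Si}$, because each of its eigenvalues is a simple Satake parameter, as in Lemma \ref{l:large}. A nilpotent Hecke operator therefore maps the projective module $M$ into $\bigcap_m(w-m)M=0$.

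The second assertion follows the argument of \cite[Sect.~8.2]{AIP15}. Since $U_{\Si}$ improves overconvergence, finite-slope cohomology can be computed on any small strict neighbourhood of the multiplicative ordinary locus. We may take the preimage of an affinoid in the minimal compactification. The higher direct images of $\underline{\omega}^k_{\mathrm{cusp}}$ on the minimal compactification vanish \cite[Theorem 3.9]{Lan16}. So the finite-slope cuspidal $H^1$ vanishes in weight $k$. By the long exact sequence for multiplication by $w$ and Nakayama's lemma, the slope-$\leq h$ part of $H^1$ in families vanishes near $k$. Hence $M/wM$ is the full space of overconvergent cuspforms of weight $k$ and slope at most $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:B}(i)]
One direction is Theorem \ref{t:A}. Suppose that $\cE_{\Si}$ is smooth at $x$. A period then exists by Lemma \ref{l:semi}(i).

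Let $J\subset\fm$ be the ideal generated by $w$ and the elements $T-T(x)$ for spherical $T$. If a tangent vector $v$ kills $J$, then $\rho_v$ has constant trace and so is the trivial deformation. Lemma \ref{l:U} and (E1) give $v=0$. Therefore $J=\fm$, and $U_{\Si}-\alpha_x\in J$.

Let $\pi$ belong to $x$, and let $W$ be the space of invariants of $\pi_p$ under the Siegel parahoric subgroup. By Lemma \ref{l:bc}, the $\cO$-module $(M/wM)_x$ contains a copy of the generalised $\alpha_x$-eigenspace of $U_{\Si}$ in $W$. This copy is killed by $J$. Hence $U_{\Si}$ is scalar on it.

On the other hand, $\pi_p$ is essentially tempered and unramified, so it is an irreducible principal series \cite[Appendix A]{RS07}. Thus $\dim W=4$, and the characteristic polynomial of $U_{\Si}$ on $W$ is that of $\varphi$ on $\Dcris(\rho_x)$.

Write the Satake variables as $a_1,a_2,s/a_2,s/a_1$. By Bernstein's presentation of the Iwahori--Hecke algebra, $W$ is generated by the spherical vector over the ring of Laurent polynomials invariant under the Weyl group of the Levi subgroup. This ring is generated by $a_1^{\pm1}$, $s^{\pm1}$ and $a_2+s/a_2$. Here $a_1$ acts as $U_{\Si}$, while $s$ and $a_1+a_2+s/a_2+s/a_1$ act as scalars. So $W$ is cyclic under $U_{\Si}$. A generalised eigenspace on which a cyclic operator is scalar is a line, and therefore $x$ is regular.
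\end{proof}

\subsection{Singular points with complex multiplication}

\begin{proof}[Proof of Theorem \ref{t:B}(ii)]
Choose distinct imaginary quadratic fields $K_1,K_2$, of odd discriminants less than $-3$, such that $p$ is split in both or inert in both. Then $p=\mathfrak p_1\mathfrak p_2$ splits in the real quadratic subfield $F$ of $K_1K_2$.

Powers of the canonical Hecke characters of $K_1$ and $K_2$ give two CM newforms of level prime to $p$. The first, $g_1$, has weight $k_1$ and trivial character. The second, $g_2$, has weight $k_2-1$ and the quadratic character of $K_2$. Put
\[
\rho_0=\rho_{g_1}\otimes\rho_{g_2}.
\]
As $\rho_{g_2}$ is orthogonal with multiplier $\chi^{2-k_2}$, the representation $\rho_0$ is symplectic with similitude $\chi^{3-k_1-k_2}$. It is induced from a character of $\Gal_{K_1K_2}$ and has the distinct weights $0,k_2-2,k_1-1,k_1+k_2-3$. It is therefore irreducible. We also have $\rho_0=\Ind_F^{\Q}\sigma_0$, where $\sigma_0$ belongs to a Hilbert eigenform with trivial central character and weight $(k_1+k_2-2,\,k_1-k_2+2)$. Accordingly $\Dcris(\rho_0)=D_1\oplus D_2$, with $D_i=\Dcris(\sigma_0|_{\mathfrak p_i})$.

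Let $\cH$ be the two-dimensional reduced eigenvariety of Hilbert forms with trivial central character, built from the definite quaternion algebra over $F$ that is split at all finite places. Let $\cC$ be the eigencurve with the tame level and character of $g_1$. See \cite{Buz07,Loe11}. Both satisfy the analogues of (E1)--(E3), except that for $\cH$ we only know that each component is locally finite and surjective over weight space. Refinements of $\sigma_0$ and of $g_1$ give base points on them, and we work near these points.

Normalise the Galois representations $\sigma$ on $\cH$ and $\rho_g$ on $\cC$ to have constant determinant. At the primes above $p$ they give small families of rank $2$, with parameters $(w_1,U_1)$ and $(w_2,U_2)$ on $\cH$, and $(w_0,U_0)$ on $\cC$. Let $\cZ\subset\cH$ be the divisor $w_1=w_2$.

\step{1} \emph{Lifting classical points.} Let $y$ be a base point, or a classical point of large weight on $\cZ$ or $\cC$. It has level prime to $p$, since a Steinberg component in large weight has large slope. The representation $\Ind\sigma_y$, resp.\ $\rho_{g,y}\otimes\rho_{g_2}$, is irreducible, because this is an open condition. By quadratic base change and automorphic induction \cite{AC89}, it comes from a self-dual cuspidal representation of $\GL_4$.

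Theorem \ref{t:gal}(iii) gives a Siegel eigenform, unramified at $p$, of weight $(k_1+2w_1(y),k_2)$, resp.\ $(k_1+2w_0(y),k_2)$. The conductors are bounded, so all these forms can be taken of one paramodular tame level. We use this level from now on.

\step{2} \emph{The spaces $\cH$ and $\cC$ are smooth at the base points, and $\cZ$ is reduced there.} For the smoothness compare \cite{Bel12,BH24}. Let $y$ be as in Step 1. Its refinements are regular. The representation $\Ind\ad^0\sigma_y$, resp.\ $\ad^0\rho_{g,y}$, is a direct summand of the adjoint representation of the lift. So its $H^1_g$ vanishes by Proposition \ref{p:sel}.

Apply Lemma \ref{l:U} and Proposition \ref{p:key}(i) at each prime above $p$, as in the proof of Theorem \ref{t:A}. We find that the maximal ideal at $y$ is $(c_1,c_2)$, resp.\ $(c_0)$, where
\[
\nu_i=c_i(u_i\cdot e_i),\qquad w_i-w_i(y)=c_i\langle u_i,e_i\rangle.
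\]
This proves smoothness. In large weight the refinements are non-critical, so $\cH$ is \'etale over weight space at $y$ and $\cZ$ is smooth at $y$. Every component of $\cZ$ through the base point contains such points. Thus $\cZ$ is a generically reduced divisor on a smooth surface, and hence reduced.

\step{3} \emph{Maps to the Klingen curve.} A classical eigenform of bounded slope gives a point of $\cE_{\Kl}$, except possibly in the finitely many weights of the disc that support the torsion of $H^1$ in families. Send the spherical Hecke operators to the functions on $\cZ$ determined by $\Ind\sigma\otimes\langle\chi\rangle^{-w_1}$. Send $w$ to $2w_1$ and $U_{\Kl}$ to $U_1U_2$.

By Step 1, the relations defining $\cE_{\Kl}$ hold at a Zariski dense set of points of the reduced curve $\cZ$. We obtain a morphism $\cZ\rightarrow\cE_{\Kl}$ under which $\rho$ pulls back to $\Ind\sigma$. If $p$ splits in $K_2$, the same argument with $U_{\Kl}\mapsto U_0^2$ gives a morphism $\cC\rightarrow\cE_{\Kl}$ under which $\rho$ pulls back to $\rho_g\otimes\rho_{g_2}$.

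\step{4} \emph{The case where $p$ splits in $K_1$ and $K_2$.} Now $\rho_0|_{\Gal_{\Q_p}}$ is a sum of four characters. Choose the refinements of largest slope everywhere, so that each $\bar u_i$ is proportional to $\bar e_i$. Both base points correspond to the Lagrangian $\Fil^{k_1-1}\Dcris(\rho_0)$, so they map to the same point $x$. The slopes on $\Dcris(V_x)$ are distinct. Hence $x$ is regular and split.

By Step 2, $w_1$ and $w_2$ vanish to second order, so $\cZ$ has the same tangent space as $\cH$. Consider the linear map $T_x\cE_{\Kl}\rightarrow\End(D_1\oplus D_2)$ given by Fontaine's operator for $\rho$. The tangent vectors of $\cZ$ yield $\bar e_1\cdot\bar e_1\in\End D_1$ and $\bar e_2\cdot\bar e_2\in\End D_2$. The tangent vector of $\cC$ yields $(\bar e_0\cdot\bar e_0)\otimes1$.

The last operator is non-zero and raises slopes by $k_1-1$. Since $D_1$ has slopes $0$ and $k_1+k_2-3$, and $D_2$ has slopes $k_2-2$ and $k_1-1$, it maps $D_1$ to $D_2$ and $D_2$ to $D_1$. The three operators are thus independent. Together with Theorem \ref{t:A}(ii), this gives $t(x)=3$.

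\step{5} \emph{The case where $p$ is inert in $K_1$ and $K_2$.} Now $\varphi$ has eigenvalues $\pm\gamma$ on each $D_i$, where $\gamma^2=-p^{k_1+k_2-3}$. So it is semisimple on $\Dcris(\rho_0)$, with two-dimensional eigenspaces $M_+$ and $M_-$. By Lemma \ref{l:bc}, the Siegel form attached to $\rho_0$ gives a point of $\cE_{\Si}$. This point is irregular, and it is singular by Theorem \ref{t:B}(i).

The refinements $(\gamma,\gamma)$ and $(-\gamma,-\gamma)$ give two base points of $\cH$. They are non-critical, because each $\sigma_0|_{\mathfrak p_i}$ is irreducible. Both map to the same point $x\in\cE_{\Kl}$, with $\alpha_x=\gamma^2$, and $x$ is irregular.

By Step 2, the two germs of $\cZ$ give tangent vectors $v_+$ and $v_-$ at $x$ with $v_\pm(w)=2$. The $(-1)$-eigenspace of $\nu(v_\pm)$ on $\Dcris(\rho_0)$ is $M_\pm$. So $v_+\neq v_-$. As they take the same non-zero value on $w$, they are independent, and $t(x)\geq2$.
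\end{proof}

\section{Saito--Kurokawa points}\label{s:SK}
When $\rho_x$ is reducible, $\tau$ need not come from a representation near $x$. In this section we therefore work on a space of representations above $\cE_P$. The argument is a form of Luna's slice theorem, and takes the place of the generalised matrix algebras of \cite{BC09}.

\subsection{Tangent spaces at reducible points}\label{ss:slice}
Let $x$ be any classical point, and let $Z\subset\Sp_4$ be the centraliser of $\rho_x$. Let $A$ be the ring of a small affinoid neighbourhood of $x$ on which $w$ vanishes only at $x$, and put $B=A[\Gal_{\Q,S}]/\ker\tau$.

Over the total ring of fractions of $A$, the algebra $B$ becomes finite and semisimple. If $g_1,\dots,g_r$ span it there, then $b\mapsto(\tau(bg_i))_i$ embeds $B$ in $A^r$. So $B$ is finite over $A$, and $\Gal_{\Q,S}\rightarrow B$ is continuous. After shrinking the neighbourhood, the fibres of $B$ away from $x$ are semisimple.

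Consider the affine $A$-scheme of homomorphisms $B\rightarrow M_4$ with trace $\tau$ that send $\Gal_{\Q,S}$ into $\GSp_4$ with similitude $\eta$. Let $Y$ be the reduced closure of its locus $w\neq0$. The group $\Sp_4$ acts on $Y$ by conjugation.

The map $A\rightarrow\cO(Y)^{\Sp_4}$ is injective, because the points of $\Sigma$ lift to $Y$. It is surjective, because the invariants of a tuple of matrices are generated by the traces of words in the matrices and their adjoints \cite{Pro76}. So the fibre of $Y$ above $x$ contains a unique closed orbit $O$. A closed orbit consists of semisimple representations, so $O$ is the orbit of the point $\tilde x$ given by $\rho_x$.

Proposition \ref{p:family} applies to an affinoid neighbourhood of $\tilde x$ in $Y^{\mathrm{an}}$. Put $\cN=T_{\tilde x}Y/T_{\tilde x}O$, a representation of $Z$.

\begin{Proposition}\label{p:slice}
\begin{enumerate}
\item[(i)] If the algebra $(\Sym\cN^\vee)^Z$ is generated by $m$ homogeneous elements of positive degree, then $t(x)\leq m$.
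\item[(ii)] If $x\in\cE_P$ is regular, then $\cN$ embeds $Z$-equivariantly in $H^1(\Gal_{\Q,S},\ad^0\rho_x)$, and there is an exact sequence of representations of $Z$
\[
0\rightarrow\cN\cap H^1_g(\Q,\ad^0\rho_x)\rightarrow\cN\overset{\nu}{\rightarrow}\ft_x.
\]
\end{enumerate}
\end{Proposition}
\begin{proof}
(i) Let $R=\cO(Y)/\fm_x^2\cO(Y)$. Then $R^{\Sp_4}=A/\fm_x^2$, and $R$ has the same tangent space at $\tilde x$ as $Y$. Let $I\subset R$ be the ideal of $O$. The support of $\bigcap_jI^j$ is closed, stable under $\Sp_4$, and disjoint from the only closed orbit. Hence $\bigcap_jI^j=0$.

Since $O=\Sp_4/Z$ is smooth, $I/I^2$ is the equivariant vector bundle on $O$ with fibre $\cN^\vee$. So the graded ring of $A/\fm_x^2$ for the finite filtration $(I^j)^{\Sp_4}$ is a quotient of $(\Sym\cN^\vee)^Z$. Lifts of the $m$ generators then generate $A/\fm_x^2$.

(ii) A tangent vector at $\tilde x$ is determined by its cocycle and its image in $T_x\cE_P$. If the cocycle is zero, so is the image, by Lemma \ref{l:U} and (E1). The subspace $T_{\tilde x}O$ maps onto the coboundaries. This gives the embedding, and Proposition \ref{p:key} gives the exact sequence.
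\end{proof}

\begin{Corollary}\label{c:red}
Let $x\in\cE_P$ be a regular classical point which is not split. If $H^1_g(\Q,\ad^0\rho_x)=0$, then $\cE_P$ is smooth at $x$, whether or not $\rho_x$ is irreducible.
\end{Corollary}
\begin{proof}
We have $\dim\cN\leq1$, so the algebra of invariants needs at most one generator.
\end{proof}

\subsection{Bloch--Kato Selmer groups}

\begin{proof}[Proof of Theorem \ref{t:C}]
The Frobenius eigenvalues on $\Dcris(\rho_f)$ have complex absolute value $p^{k-3/2}$ or $p^{k-2}$. So $p^{k-1}$ is a simple eigenvalue on $\Dcris(\rho_x)$, and $x$ is regular in both cases.

\step{0} \emph{The second operator at $p$.} We first check that Proposition \ref{p:slice}(ii) holds for the variants of Sect.~\ref{ss:introSK}. Let $y\in\Sigma$ have weight $(k_1',k_2')$, and suppose that both operators are non-zero at $y$. Argue as in Lemma \ref{l:large}, with the Borel subgroup in place of $P$. The Frobenius eigenvalues on $\Dst(\rho_y)$ are then
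\[
a_1=U_{\Si}(y),\qquad a_2=p^{k_2'-2}U_{\Kl}(y)/a_1,\qquad s/a_2,\qquad s/a_1,
\]
where $v_p(s)=k_1'+k_2'-3$.

In case (Si), we have $k_1'=k_2'$. Comparing the Newton and Hodge polygons gives $v_p(a_1s/a_2)\geq k_2'-2$, that is, $v_p(U_{\Kl}(y))\leq2k-1$. This is impossible near $x$, since $U_{\Kl}(x)=0$. So $U_{\Kl}$ vanishes on $\Sigma$ near $x$, hence identically near $x$, and it can be ignored.

In case (Kl), we have $a_2\neq a_1/p$ near $x$, and the last two eigenvalues have large slope. So $a_1$ occurs in $\Dcris(\rho_y)$. The proofs of Lemmas \ref{l:semi}(i) and \ref{l:U} do not use the constancy of the middle weights, so they apply to $(\rho,w/2,U_{\Si})$. Hence a tangent vector of $Y$ with zero cocycle also kills $U_{\Si}$.

In both cases, Proposition \ref{p:slice}(ii) holds, and $\rho$ itself has a period lifting $\Dcris(\chi^{1-k})$.

\step{1} \emph{The grading.} We have $Z=\{\pm1\}\times\mathbf G_m$, where $-1$ is central and $\mathbf G_m$ acts on $\chi^{2-k}$, $\rho_f$, $\chi^{1-k}$ with degrees $1,0,-1$. The pieces of $\ad^0\rho_x$ of degrees $-2,-1,0,1,2$ are
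\[
L(-1),\qquad\rho_f(k-2),\qquad L\oplus\ad^0\rho_f,\qquad\rho_f(k-1),\qquad L(1).
\]
Let $b$ span $\DdR(\chi^{1-k})$, and let $\omega$ span the Hodge line of $\DdR(\rho_f)$.

In case (Si), $\bar u=b$ and $\bar e=\omega$. So $\ft_x$ is a line of degree $-1$.

In case (Kl), $\bar u=b\wedge v_a$ and $\bar e=b\wedge\omega$, where $v_a\in\Dcris(\rho_f)$ has eigenvalue $a$. If $x$ is not split, $\ft_x$ is a line of degree $-2$. If $x$ is split, then $\bar e^\perp/L\bar e$ has degrees $1,0,-1$, so $\ft_x$ is a sum of three lines of degrees $0,-1,-2$.

\step{2} \emph{De Rham classes of degree at most $1$.} Lemma \ref{l:pure} gives $H^1_g=H^1_f$ in these degrees. In degree $1$ the dimension is $d$. We claim that the other groups vanish.

For $L$, this is class field theory. For $L(-1)$, it follows by Poitou--Tate duality from the vanishing of $H^2(\Z[1/p],\Q_p(2))$, that is, from the finiteness of $K_2(\Z[1/p])$.

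Kato \cite[Theorem 14.2]{Kat04} proved that $H^1_f(\Q,\rho_g(j))=0$ for a newform $g$ of weight $\kappa$, whenever $1\leq j\leq\kappa-1$ and $j\neq\kappa/2$. This covers $\rho_f(k-2)$.

If $f$ has no complex multiplication, then $\ad^0\rho_f$ is covered by Thorne's theorem. Otherwise $\ad^0\rho_f$ is the sum of a quadratic character and $\rho_g(2k-3)$, for a newform $g$ of weight $4k-5$. These are covered by the finiteness of the class group and by Kato's theorem.

\step{3} \emph{The space $\cN$ has no part of degree $2$.} Represent a class of degree $2$ by a tangent vector $v\in T_{\tilde x}Y$ of degree $2$. By Kummer theory the class is an element $\beta\in\Z[1/S]^\times\otimes L$. As a representation over $L$, the deformation $\rho_v$ has a direct summand
\[
0\rightarrow\chi^{2-k}\rightarrow E_\beta\rightarrow\chi^{1-k}\rightarrow0
\]
with class $\beta$. It suffices to show that $v_q(\beta)=0$ for every $q\in S$.

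Functions on the eigenvariety are $Z$-invariant, so $v$ kills $w$ and $U_{\Si}$. The period of Step 0 therefore lifts $b$ to $\Dcris(\rho_v)$, and hence to $\Dcris(E_\beta)$. So $E_\beta$ is crystalline, and $v_p(\beta)=0$.

Let $q\neq p$. By Theorem \ref{t:gal}(i) and paramodular newform theory, the conductor exponent of $\rho_y$ at $q$ is at most $v_q(N)$ for $y\in\Sigma$. The exponent of $\rho_x$ is exactly $v_q(N)$. Wild inertia acts through a finite quotient, so the Swan conductor is constant near $\tilde x$. It follows that
\[
\dim\rho_y^{I_q}\geq r:=\dim\rho_x^{I_q}.
\]
Stack the matrices $\rho(g)-1$ for $g\in I_q$. By density, the minors of size $5-r$ of the resulting matrix vanish near $\tilde x$, while some minor of size $4-r$ is a unit. So every $I_q$-invariant vector of $\rho_x$ lifts to an invariant vector of $\rho_v$. Hence $E_\beta$ is unramified at $q$, and $v_q(\beta)=0$.

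\step{4} \emph{Counting invariants.} By Steps 2 and 3, $\cN$ is a subrepresentation of the sum of $\ft_x$ and a $d$-dimensional space of degree $1$. So $(\Sym\cN^\vee)^Z$ is a quotient of the algebra of invariant functions on this sum.

Let $z_1,\dots,z_d$ be coordinates on the part of degree $1$. Let $c_j$ be a coordinate on the part of $\ft_x$ of degree $-j$, when that part is non-zero. The invariants are generated by those of the monomials
\[
c_0,\qquad c_1z_i,\qquad c_2z_iz_{i'}\quad(i\leq i')
\]
whose variables are present. By Step 1, there are $d$ of them in case (Si). In case (Kl) there are $d(d+1)/2$ if $x$ is not split, and $1+d+d(d+1)/2$ if it is. We conclude by Proposition \ref{p:slice}(i).
\end{proof}

\begin{thebibliography}{BLGGT14}
\footnotesize
\bibitem[AC89]{AC89} J. Arthur and L. Clozel, \emph{Simple algebras, base change, and the advanced theory of the trace formula}, Ann. of Math. Stud. 120 (1989).
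\bibitem[AIP15]{AIP15} F. Andreatta, A. Iovita and V. Pilloni, $p$-adic families of Siegel modular cuspforms, \emph{Ann. of Math.} 181 (2015).
\bibitem[All16]{All16} P. Allen, Deformations of polarized automorphic Galois representations and adjoint Selmer groups, \emph{Duke Math. J.} 165 (2016).
\bibitem[Art04]{Art04} J. Arthur, Automorphic representations of $\GSp(4)$, in \emph{Contributions to automorphic forms, geometry, and number theory} (2004).
\bibitem[BB22]{BB22} T. Berger and A. Betina, On Siegel eigenvarieties at Saito--Kurokawa points, \emph{Ann. Inst. Fourier} 72 (2022).
\bibitem[BC09]{BC09} J. Bella\"iche and G. Chenevier, \emph{Families of Galois representations and Selmer groups}, Ast\'erisque 324 (2009).
\bibitem[BD24]{BD24} C. Breuil and Y. Ding, Bernstein eigenvarieties, \emph{Peking Math. J.} 7 (2024).
\bibitem[Bel12]{Bel12} J. Bella\"iche, Critical $p$-adic $L$-functions, \emph{Invent. Math.} 189 (2012).
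\bibitem[Ber20]{Ber20} J. Bergdall, Smoothness of definite unitary eigenvarieties at critical points, \emph{J. Reine Angew. Math.} 759 (2020).
\bibitem[BH24]{BH24} J. Bergdall and D. Hansen, On $p$-adic $L$-functions for Hilbert modular forms, \emph{Mem. Amer. Math. Soc.} 298 (2024).
\bibitem[BHS19]{BHS19} C. Breuil, E. Hellmann and B. Schraen, A local model for the trianguline variety and applications, \emph{Publ. Math. IH\'ES} 130 (2019).
\bibitem[BLGGT14]{BLGGT14} T. Barnet-Lamb, T. Gee, D. Geraghty and R. Taylor, Potential automorphy and change of weight, \emph{Ann. of Math.} 179 (2014).
\bibitem[Buz07]{Buz07} K. Buzzard, Eigenvarieties, in \emph{$L$-functions and Galois representations} (2007).
\bibitem[Car14]{Car14} A. Caraiani, Monodromy and local-global compatibility for $l=p$, \emph{Algebra Number Theory} 8 (2014).
\bibitem[CMQ26]{CMQ26} A. Conti, M. Moakher and J. Quast, The trianguline variety for reductive groups, arXiv:2607.02215.
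\bibitem[Fon04]{Fon04} J.-M. Fontaine, Arithm\'etique des repr\'esentations galoisiennes $p$-adiques, \emph{Ast\'erisque} 295 (2004).
\bibitem[GT11]{GT11} W. T. Gan and S. Takeda, The local Langlands conjecture for $\GSp(4)$, \emph{Ann. of Math.} 173 (2011).
\bibitem[GT19]{GT19} T. Gee and O. Ta\"ibi, Arthur's multiplicity formula for $\GSp_4$ and restriction to $\Sp_4$, \emph{J. \'Ec. polytech. Math.} 6 (2019).
\bibitem[JRS23]{JRS23} J. Johnson-Leung, B. Roberts and R. Schmidt, \emph{Stable Klingen vectors and paramodular newforms}, Lecture Notes in Math. 2342 (2023).
\bibitem[Kat04]{Kat04} K. Kato, $p$-adic Hodge theory and values of zeta functions of modular forms, \emph{Ast\'erisque} 295 (2004).
\bibitem[Kis03]{Kis03} M. Kisin, Overconvergent modular forms and the Fontaine--Mazur conjecture, \emph{Invent. Math.} 153 (2003).
\bibitem[KPX14]{KPX14} K. Kedlaya, J. Pottharst and L. Xiao, Cohomology of arithmetic families of $(\varphi,\Gamma)$-modules, \emph{J. Amer. Math. Soc.} 27 (2014).
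\bibitem[Lan16]{Lan16} K.-W. Lan, Higher Koecher's principle, \emph{Math. Res. Lett.} 23 (2016).
\bibitem[Liu08]{Liu08} R. Liu, Cohomology and duality for $(\varphi,\Gamma)$-modules over the Robba ring, \emph{Int. Math. Res. Not.} (2008).
\bibitem[Loe11]{Loe11} D. Loeffler, Overconvergent algebraic automorphic forms, \emph{Proc. Lond. Math. Soc.} 102 (2011).
\bibitem[MTW26]{MTW26} M. Manji, F. E. Th\o gersen and J.-F. Wu, Families of symplectic Galois representations over small parabolic eigenvarieties for Siegel cuspforms of genus $2$, arXiv:2604.18433.
\bibitem[Nek13]{Nek13} J. Nekov\'a\v r, Some consequences of a formula of Mazur and Rubin for arithmetic local constants, \emph{Algebra Number Theory} 7 (2013).
\bibitem[Pan22]{Pan22} L. Pan, The Fontaine--Mazur conjecture in the residually reducible case, \emph{J. Amer. Math. Soc.} 35 (2022).
\bibitem[Pro76]{Pro76} C. Procesi, The invariant theory of $n\times n$ matrices, \emph{Adv. Math.} 19 (1976).
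\bibitem[RS07]{RS07} B. Roberts and R. Schmidt, \emph{Local newforms for $\GSp(4)$}, Lecture Notes in Math. 1918 (2007).
\bibitem[Sch20]{Sch20} R. Schmidt, Paramodular forms in CAP representations of $\GSp(4)$, \emph{Acta Arith.} 194 (2020).
\bibitem[SU06]{SU06} C. Skinner and E. Urban, Sur les d\'eformations $p$-adiques de certaines repr\'esentations automorphes, \emph{J. Inst. Math. Jussieu} 5 (2006).
\bibitem[Tho22]{Tho22} J. Thorne, On the vanishing of adjoint Bloch--Kato Selmer groups of irreducible automorphic Galois representations, \emph{Pure Appl. Math. Q.} 18 (2022).
\end{thebibliography}

\end{document}
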